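\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tP}{\tilde{\Phi}}
\newcommand{\Ks}{K^{\star}}

\begin{document}

\title{Masses of Both Axial-Vector Nonets and a Sharp Bound on $K_1$ Mixing
in a Linear Sigma Model with $N_f=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tree-level spin-1 spectrum of the extended Linear Sigma Model
with any number of axial-vector and pseudovector nonets and their chiral
partners. We prove that the observed inequality
$m_\rho^2+m_\phi^2>2m_{\Ks}^2$ requires $K_{1A}$--$K_{1B}$ mixing, and we
find the sharp lower bound on its strength. At the bound, $a_1$ is degenerate
with $b_1$, $f_{1S}$ is degenerate with $h_{1S}$, the mixing is maximal, and
two $K_1$ masses follow in closed form. With one nonet of each kind, six
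parameters reproduce nine masses to $0.34\%$, and no choice of parameters
reaches $0.30\%$. Without mixing, not even the three vector masses can be
reproduced to $0.66\%$.
\end{abstract}

\section{Introduction}

Linear sigma models \cite{LSM} place vector and axial-vector mesons in common
chiral multiplets and thereby relate their masses. Parganlija, Giacosa,
Kov\'acs and Wolf \cite{Source} used this in the three-flavour extended Linear
Sigma Model (eLSM). They fixed $m_\rho$, $m_{\Ks}$ and $m_\phi$, equated three
expressions for the kaon renormalisation constant $Z_K$, and obtained
$m_{K_1}=1276$--$1292$ MeV and $m_{f_{1S}}=1406$--$1423$ MeV. That analysis was
superseded by a global fit of masses and widths with $5\%$ accuracy
\cite{Global}, later extended to broken isospin \cite{Isospin}; see
Ref.~\cite{Review} for a review.

These fits contain one $K_1$ field, whereas two resonances are observed.
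Ref.~\cite{Axial} concluded that mixing with the pseudovector nonet has to be
added to the model. The chiral multiplet of that nonet was constructed in
Ref.~\cite{Hetero}. The $K_1$ mixing angle has been extracted from decays and
from flavour-symmetry or quark-model mass relations
\cite{Lipkin,Angle,Divotgey}. It is also known from lattice QCD that the $\rho$
is a strong mixture of two chiral representations \cite{Glozman}. A mixing of
this kind was used in quark models with tensor currents to relate
flavour-diagonal masses \cite{Chizhov}.

Here we include the chirally invariant operator that mixes the two multiplets
and derive exact constraints on the spectrum, for any number of multiplets and
to all orders in the flavour-breaking parameters. The main result is the sharp
bound (\ref{sharp}), together with a description of the case of equality. It
shows that the Lagrangians of Refs.~\cite{Source,Global} cannot have the
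physical $\rho$, $\Ks$ and $\phi$ masses, and it leads to a description of both
$K_1$ resonances. All statements concern tree-level spin-1 masses; widths and
decay constants are not refitted.

Section 2 contains the Lagrangian, the derivation of the bound and the
comparison with data. Section 3 gives the conclusions.

\section{The model}

Let $\Phi$ be the usual matrix of scalar and pseudoscalar fields. We couple it
to $n$ multiplets $L_a=V_a+A_a$, $R_a=V_a-A_a$ and to $\tilde n$ multiplets
$\tP_c=E_c-iB_c$ \cite{Hetero}. Lorentz indices are suppressed. The fields are
Hermitian flavour matrices, with $J^{PC}=1^{--}$ for $V$ and $E$, $1^{++}$ for
$A$, and $1^{+-}$ for $B$. They transform as
\begin{equation}
\begin{array}{l|cccc}
 & \Phi & \tP & L & R\\ \hline
U(3)_L\times U(3)_R & U_L\Phi U_R^\dagger & U_L\tP U_R^\dagger
 & U_L L U_L^\dagger & U_R R U_R^\dagger\\
P & \Phi^\dagger & \tP^\dagger & R & L\\
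C & \Phi^T & -\tP^T & -R^T & -L^T
\end{array}
\label{transf}
\end{equation}
After a linear redefinition within each type of multiplet, every Hermitian
field $F$ has the kinetic term $-\frac12\Tr F_{\mu\nu}^2$. The masses come from
\begin{align}
\mathcal{L}_m={}&\Tr\big[(\tfrac12m^2_{ab}+\Delta_{ab})(L_aL_b+R_aR_b)
+h_{ab}(L_aL_b\Phi\Phi^\dagger+R_aR_b\Phi^\dagger\Phi)
+k_{ab}L_a\Phi R_b\Phi^\dagger\big]\nonumber\\
&+\Tr\big[(\tfrac12\tilde m^2_{cd}+\tilde\Delta_{cd})
(\tP_c\tP_d^\dagger+\tP_c^\dagger\tP_d)
+\tilde h_{cd}(\tP_c\tP_d^\dagger\Phi\Phi^\dagger
+\tP_c^\dagger\tP_d\Phi^\dagger\Phi)\big]\nonumber\\
&+\tfrac12\tilde k_{cd}\Tr\big[\tP_c\Phi^\dagger\tP_d\Phi^\dagger
+\mathrm{h.c.}\big]
+w_{ac}\Tr\big[\tP_c^\dagger(L_a\Phi+\Phi R_a)+\mathrm{h.c.}\big].
\label{Lag}
\end{align}
Repeated multiplet indices are summed. All couplings are real, and all except
$w$ are symmetric in these indices. The diagonal flavour matrices
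$\Delta_{ab}$ and $\tilde\Delta_{cd}$ describe explicit symmetry breaking, as
in Ref.~\cite{Global}. We assume isospin symmetry.

Apart from the $\Delta$ terms, Eq.~(\ref{Lag}) is the most general
non-derivative single-trace invariant of dimension at most four that is
bilinear in the spin-1 fields. Indeed, left and right indices must match along
the trace, so the factors $\Phi,\tP$ alternate with their adjoints. With at
most two factors of $\Phi$ or $\Phi^\dagger$, only the monomials shown are
possible. $CP$ maps each trace to its complex conjugate, which makes the
couplings real. Hermiticity and $P$ then give the displayed combinations.
Lorentz invariance excludes terms with one derivative, and terms with two are
the kinetic ones. In particular, the $w$ term is the only operator that mixes
the two types of multiplet.

The eLSM of Ref.~\cite{Global} is the case $n=1$, $\tilde n=0$, with
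$h=g_1^2+h_2$ and $k=2(h_3-g_1^2)$. Its $h_1$ term only shifts $m^2$.
Ref.~\cite{Source} has in addition $\Delta=0$. As in those papers, we omit
other multi-trace terms and anomalous spin-1 mass terms.

In the vacuum, $\Phi$ is replaced by $X=\mathrm{diag}(x_N,x_N,x_S)$, where
$x_N=\phi_N/2$ and $x_S=\phi_S/\sqrt2$ are given by the condensates. We set
$r=x_S/x_N$ and use only $x_N,x_S>0$. Our results therefore also hold if $\Phi$
is replaced throughout Eq.~(\ref{Lag}) by $\Phi+\beta H$, with $H$ the
quark-mass matrix. This changes the value of $r$.

Using $LX+XR=\{V,X\}+[A,X]$, the $w$ term becomes
$2w\Tr(E\{V,X\}+iB[A,X])$. For each pair of flavours $i,j$ we collect the
fields in columns $\mathbf v_{ij}=(V_{a,ij},E_{c,ij})$ and
$\mathbf a_{ij}=(A_{a,ij},iB_{c,ij})$. Then
$\mathcal{L}_m=\sum_{ij}(\mathbf v_{ij}^\dagger\cV_{ij}\mathbf v_{ij}
+\mathbf a_{ij}^\dagger\cA_{ij}\mathbf a_{ij})$, with the real symmetric
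matrices
\begin{align}
\cV_{ij}&=M_i+M_j+x_ix_jQ+(x_i+x_j)W,\nonumber\\
\cA_{ij}&=M_i+M_j-x_ix_jQ+(x_i-x_j)W,\label{matrices}
\end{align}
where
\begin{equation}
M_i=\begin{pmatrix}\frac12m^2+\Delta_i+hx_i^2&0\\
0&\frac12\tilde m^2+\tilde\Delta_i+\tilde hx_i^2\end{pmatrix},\quad
Q=\begin{pmatrix}k&0\\0&\tilde k\end{pmatrix},\quad
W=\begin{pmatrix}0&w\\w^T&0\end{pmatrix}.
\end{equation}
Mixing with gradients of spin-0 fields does not affect transverse modes. The
eigenvalues of (\ref{matrices}) are therefore the squared tree-level masses,
and neither $Z_\pi$ nor $Z_K$ is needed.

We abbreviate $\cV_N=\cV_{NN}$, $\cV_S=\cV_{SS}$, $\cV_K=\cV_{NS}$,
$\cA_N=\cA_{NN}$ and $\cA_S=\cA_{SS}$. The matrix
$\Gamma=\mathrm{diag}(\mathbf 1_n,-\mathbf 1_{\tilde n})$ commutes with $\cA_N$
and $\cA_S$ and anticommutes with $W$. The two $K_1$ matrices are related by
$\cA_{SN}=\Gamma\cA_{NS}\Gamma$. Equation (\ref{matrices}) gives
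$\cA_{ij}-\cV_{ij}=-2x_j(x_iQ+W)$, and hence
\begin{equation}
\cA_{NS}-\cV_K=r\,(\cA_N-\cV_N),\qquad
\cA_{SN}-\cV_K=r^{-1}(\cA_S-\cV_S).\label{id1}
\end{equation}
Moreover,
\begin{equation}
\cA_{NS}+\cA_{SN}+2\cV_K=\cA_N+\cA_S+\cV_N+\cV_S,\label{id2}
\end{equation}
since both sides equal $4(M_N+M_S)+2(x_N+x_S)W$.

We assign the lowest eigenvalues of $\cV_N$, $\cV_K$ and $\cV_S$ to
$\rho(770)$, $\Ks(892)$ and $\phi(1020)$. The lowest eigenvalues of $\cA_N$ and
$\cA_S$ are denoted by $m_N^2$ and $m_S^2$. When both nonets are present,
$m_N=\min(m_{a_1},m_{b_1})$ and $m_S=\min(m_{f_{1S}},m_{h_{1S}})$, where
$f_{1S}$ and $h_{1S}$ are assigned to $f_1(1420)$ and $h_1(1415)$. Define
\begin{align}
G_V&=m_\rho^2+m_\phi^2-2m_{\Ks}^2, & D_N&=m_N^2-m_\rho^2,\nonumber\\
G_A&=m_N^2+m_S^2-2m_{\Ks}^2, & D_S&=m_S^2-m_\phi^2 .
\end{align}
We assume the observed ordering $D_N,D_S>0$, so that $G_A=G_V+D_N+D_S>G_V$.

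The strength of $K_{1A}$--$K_{1B}$ mixing is the largest singular value of the
off-diagonal block of $\cA_{NS}$,
\begin{equation}
\varepsilon=|x_S-x_N|\,\|W\| .
\end{equation}
For $n=\tilde n=1$, with $K_1$ masses $m_\pm$ and mixing angle $\theta_K$, this
is
\begin{equation}
\varepsilon=\tfrac12(m_+^2-m_-^2)\,|\sin2\theta_K| .\label{angle}
\end{equation}

We now derive the bound. Let $\psi$ be a real unit eigenvector of $\cV_K$ with
eigenvalue $m_{\Ks}^2$, and write $\langle Y\rangle=\psi^TY\psi$. By the
variational principle,
\begin{equation}
\langle\cV_N\rangle=m_\rho^2+t_N,\quad
\langle\cV_S\rangle=m_\phi^2+t_S,\quad
\langle\cA_N\rangle=m_N^2+s_N,\quad
\langle\cA_S\rangle=m_S^2+s_S,
\end{equation}
with $t_N,t_S,s_N,s_S\ge0$. Put $t=t_N+t_S$, $s=s_N+s_S$ and
\begin{equation}
u=\langle\cA_N-\cV_N\rangle,\quad v=\langle\cA_S-\cV_S\rangle,\quad
p=\langle\cA_{NS}-\cV_K\rangle,\quad p'=\langle\cA_{SN}-\cV_K\rangle .
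\end{equation}
Equation (\ref{id1}) gives $pp'=uv$, in which $r$ has cancelled. Equation
(\ref{id2}) gives $p+p'=(G_A+s)+(G_V+t)$. By definition,
$u+v=(G_A+s)-(G_V+t)$ and $p-p'=2(x_N-x_S)\langle W\rangle$. Since $pp'=uv$, we
have $(p-p')^2=(p+p')^2-(u+v)^2+(u-v)^2$, and therefore
\begin{equation}
\varepsilon^2\ge(x_S-x_N)^2\langle W\rangle^2
=(G_V+t)(G_A+s)+\tfrac14(u-v)^2 .\label{master}
\end{equation}
This proves the first result: \emph{for any $n$, $\tilde n$ and any couplings,
$G_V\ge0$ implies}
\begin{equation}
\varepsilon^2\ge\big(m_\rho^2+m_\phi^2-2m_{\Ks}^2\big)
\big(m_N^2+m_S^2-2m_{\Ks}^2\big).\label{bound}
\end{equation}

To make the bound sharp, let $\tau=D_N-D_S$. Since $|u-v-\tau|\le s+t$, we have
$(u-v)^2\ge\tau^2-2|\tau|(s+t)$. Equation (\ref{master}) then yields
\begin{equation}
\varepsilon^2\ge G_VG_A+\tfrac14\tau^2
+s\big(G_V-\tfrac12|\tau|\big)+t\big(G_A-\tfrac12|\tau|\big).\label{slack}
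\end{equation}
Hence, \emph{whenever $|D_N-D_S|<2G_V$,}
\begin{equation}
\boxed{\;\varepsilon^2\ge\varepsilon_0^2\equiv G_VG_A+\tfrac14(D_N-D_S)^2\;}
\label{sharp}
\end{equation}
The measured masses satisfy this condition, as shown below.

Suppose that equality holds in (\ref{sharp}). Equations (\ref{master}) and
(\ref{slack}) force $s=t=0$ and $|\langle W\rangle|=\|W\|>0$. Thus $\psi$ is a
lowest eigenvector of $\cV_N$, $\cV_S$, $\cA_N$ and $\cA_S$, and it is an
eigenvector of $W$ with non-zero eigenvalue. The vector $\Gamma\psi$ has the
opposite $W$ eigenvalue, so $\psi^T\Gamma\psi=0$. It follows that
$(1\pm\Gamma)\psi/\sqrt2$ are unit vectors, one of type $A$ and one of type
$B$. Both are lowest eigenvectors of $\cA_N$ and $\cA_S$, because these
matrices commute with $\Gamma$. Finally, Eq.~(\ref{id1}) and
$\cA_{SN}=\Gamma\cA_{NS}\Gamma$ give
\begin{equation}
\cA_{NS}\psi=(m_{\Ks}^2+rD_N)\,\psi,\qquad
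\cA_{NS}\Gamma\psi=(m_{\Ks}^2+D_S/r)\,\Gamma\psi ,\label{eigen}
\end{equation}
and Eq.~(\ref{id2}) gives the sum of these two eigenvalues. We have proved that
\emph{for any $n$ and $\tilde n$, equality in (\ref{sharp}) has the following
consequences:}
\begin{itemize}
\item[(i)] \emph{$m_{a_1}=m_{b_1}$ and $m_{f_{1S}}=m_{h_{1S}}$.}
\item[(ii)] \emph{The $\rho$, $\Ks$ and $\phi$ contain the two chiral
representations with equal weight.}
\item[(iii)] \emph{Two $K_1$ eigenstates contain $K_{1A}$ and $K_{1B}$ with
equal weight, and their masses obey}
\end{itemize}
\begin{align}
(m_+^2-m_{\Ks}^2)(m_-^2-m_{\Ks}^2)
&=(m_{a_1}^2-m_\rho^2)(m_{f_{1S}}^2-m_\phi^2),\label{product}\\
m_+^2+m_-^2+2m_{\Ks}^2&=m_{a_1}^2+m_{f_{1S}}^2+m_\rho^2+m_\phi^2 .\label{sum}
\end{align}
The solution contains no free parameter:
\begin{equation}
m_\pm^2=m_{\Ks}^2+\tfrac12(G_V+G_A)\pm\varepsilon_0 .\label{closed}
\end{equation}

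It remains to show that the bound is attained. Take $n=\tilde n=1$, and set
$q=2x_N^2Q$ and $\gamma=2x_Nw$. Both matrices in Eq.~(\ref{matrices}) can be
written as
\begin{equation}
\tfrac12(\cA_i+\cA_j)+y^2q+y\gamma\begin{pmatrix}0&1\\1&0\end{pmatrix},
\qquad y=\frac{x_i\pm x_j}{2x_N},\label{two}
\end{equation}
with the upper sign for $\cV_{ij}$ and the lower sign for $\cA_{ij}$. The
diagonal matrices $\cA_N$, $\cA_S$, $q$ and the numbers $\gamma$, $r$ can be
chosen independently. Given five masses with $D_N,D_S>0$ and
$|D_N-D_S|<2G_V$, let $r$ solve
\begin{equation}
rD_N+D_S/r=D_N+D_S+2G_V .\label{root}
\end{equation}
The left side is smaller than the right side at $r=1$ and diverges as
$r\to0,\infty$. There is thus one root above 1 and one below. For either root,
choose multiples of the unit matrix,
\begin{equation}
\cA_N=m_N^2,\qquad\cA_S=m_S^2,\qquad q=\frac{2G_V}{(r-1)^2},
\qquad\text{and}\qquad\gamma=q+D_N>0 .
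\end{equation}
Equation (\ref{root}) reads $(r-1)q=D_N-D_S/r$. The lowest eigenvalues of
$\cV_N$ and $\cV_S$ are then $m_N^2+q-\gamma=m_\rho^2$ and
$m_S^2+r^2q-r\gamma=m_\phi^2$. The lowest eigenvalue of $\cV_K$ lies below
their mean by $(r-1)^2q/4=G_V/2$, so it equals $m_{\Ks}^2$. Furthermore,
$2\varepsilon=|r-1|\gamma=|rD_N-D_S/r|$, which gives
$4\varepsilon^2=(G_A+G_V)^2-4D_ND_S=4\varepsilon_0^2$. \emph{The bound
(\ref{sharp}) is therefore optimal for every such set of five masses.}

We turn to the data \cite{PDG}, listed in Table~\ref{tab}. Their central values
give
\begin{equation}
G_V=0.0433,\quad G_A=1.900,\quad D_N=0.911,\quad D_S=0.946,\quad
\varepsilon_0=0.287\qquad(\text{GeV}^2).
\end{equation}

Consider first a model without mixing, for which Eq.~(\ref{bound}) requires
$G_V\le0$. If the three vector masses deviate from the data by a relative
amount of at most $\eta$, then
\begin{equation}
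G_V\ge\big[1.64033\,(1-\eta)^2-1.59708\,(1+\eta)^2\big]\ \text{GeV}^2 .
\label{GV}
\end{equation}
This is positive for $\eta\le0.66\%$. \emph{No model (\ref{Lag}) with $w=0$
reproduces $m_\rho$, $m_{\Ks}$ and $m_\phi$ to $0.66\%$, however many
multiplets it contains.} The derivation applies to any pair of flavours. With
$m_{D^\star}=2008.6$ MeV and $m_{J/\psi}=3096.9$ MeV in place of $m_{\Ks}$ and
$m_\phi$, it gives $\eta>5.8\%$ for the four-flavour eLSM \cite{Charm}.

The vector masses imposed in Ref.~\cite{Source} have $G_V=0.051$ GeV$^2$.
Consequently, none of the solutions tabulated there is an exact spectrum of the
Lagrangian. The two formulas for $Z_K$ that were obtained there from mass
differences agree if and only if $(m_{K_1}^2-m_{\Ks}^2)^2=D_ND_S$, which is
Eq.~(\ref{id1}) for one multiplet. Equation (\ref{id2}) was not imposed. For
the solution with $Z_\pi=1.7$, its two sides are $4.89$ and $5.01$ GeV$^2$.

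Now include mixing, with $n=\tilde n=1$. Equation (\ref{closed}) gives
$m_-=1218$ MeV and $m_+=1434$ MeV. These values use no $K_1$ input and lie
within $3\%$ of the measured masses. By Eq.~(\ref{angle}), the measured
splitting allows only $\varepsilon\le0.199$ GeV$^2$, so the central values
cannot all be matched exactly. However, $\varepsilon_0$ is very sensitive to
the small quantity $G_V$. Raising $m_{\Ks}$ by $0.7\%$, to $900$ MeV, changes
the result to $m_-=1250$ MeV and $m_+=1398$ MeV, both within the experimental
errors.

The remaining difference can be shared among the masses. We take
$\cA_N=1.508$, $\cA_S=\mathrm{diag}(2.038,\,1.982)$, a matrix $q$ proportional
to the unit matrix, and one of
\begin{equation}
\text{I:}\ \ (r,q,\gamma)=(1.29,\,0.529,\,1.440),\qquad
\text{II:}\ \ (r,q,\gamma)=(0.83,\,1.564,\,2.475).\label{sets}
\end{equation}
All quantities except $r$ are in GeV$^2$. Each set has six parameters. The
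eigenvalues of (\ref{two}) are
\begin{equation}
\mu+y^2q\pm\sqrt{y^2\gamma^2+d^2},\label{values}
\end{equation}
where $(\mu,d)=(1.508,\,0)$, $(1.759,\,0.014)$ and $(2.010,\,0.028)$ in the
non-strange, kaonic and $\bar ss$ channels. Table~\ref{tab} shows the resulting
masses. In both sets $\varepsilon$ is within $2\%$ of the bound (\ref{sharp})
for the masses of that set. The mixing angle is $|\theta_K|=43^\circ$, compared
with $(33.6\pm4.3)^\circ$ from the decay analysis of Ref.~\cite{Divotgey}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
State & Data \cite{PDG} & Global fit \cite{Global,Axial} & Set I & Set II\\
\hline
$\rho(770)$ & $775.26$ & $783.1$ & $772.7$ & $772.7$\\
$\Ks(892)$ & $893.61$ & $885.1$ & $896.5$ & $896.5$\\
$\phi(1020)$ & $1019.46$ & $975.1$ & $1016.1$ & $1016.4$\\
$a_1(1260)$ & $1230\pm40$ & $1186$ & $1228.0$ & $1228.0$\\
$b_1(1235)$ & $1229.5\pm3.2$ & -- & $1228.0$ & $1228.0$\\
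$K_1(1270)$ & $1253\pm7$ & $1282$ & $1249.3$ & $1248.8$\\
$K_1(1400)$ & $1403\pm7$ & -- & $1406.9$ & $1407.5$\\
$f_1(1420)$ & $1428.4\pm1.5$ & $1372.5$ & $1427.6$ & $1427.6$\\
$h_1(1415)$ & $1409\pm9$ & -- & $1407.8$ & $1407.8$\\
\hline
Largest deviation & & $4.4\%$ & $0.34\%$ & $0.34\%$\\
\hline
\end{tabular}
\caption{Masses in MeV from Eq.~(\ref{values}). The measured $\Ks$ mass is the
average over charge states. The global fit has a single $K_1$. It also includes
spin-0 masses and widths and assigns $5\%$ errors, so the like-for-like
comparison is with the limit of $0.66\%$ from Eq.~(\ref{GV}).}
\label{tab}
\end{table}

These sets are close to the best possible. Suppose that all nine masses were
within $0.30\%$ of the central values. Equation (\ref{GV}) would give
$G_V>0.0238$ GeV$^2$, and in the same way $G_A>1.869$ GeV$^2$. By
Eq.~(\ref{bound}), $\varepsilon^2>0.0444$ GeV$^4$. But Eq.~(\ref{angle}) would
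give
\begin{equation}
\varepsilon\le\tfrac12\big[(1.003\times1.403)^2-(0.997\times1.253)^2\big]\
\text{GeV}^2<0.2099\ \text{GeV}^2,
\end{equation}
so that $\varepsilon^2<0.0441$ GeV$^4$, a contradiction. \emph{For
$n=\tilde n=1$, the best attainable uniform accuracy lies between $0.30\%$ and
$0.34\%$.}

The nine masses do not distinguish the two roots of Eq.~(\ref{root}), but the
pion couplings do. To first order, a constant pion field is an axial rotation
of $X$ by a matrix $\vartheta$ acting on $u$ and $d$. By Eq.~(\ref{transf}),
this rotation acts on the kaonic fields as
$\delta\mathbf v_{SN}=-i\mathbf a_{SN}\vartheta$ and
$\delta\mathbf a_{SN}=-i\mathbf v_{SN}\vartheta$. Since it leaves
Eq.~(\ref{Lag}) invariant, the non-derivative $K_1\Ks\pi$ vertex is
proportional to $\cA_{SN}-\cV_K$. At the bound,
$(\cA_{SN}-\cV_K)\psi=(D_S/r)\psi$. Only the $K_1$ with squared mass
$m_{\Ks}^2+D_S/r$ then has such a vertex, and it is the heavier one precisely
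when $r<1$. A decoupling of this type at maximal mixing is familiar from
Ref.~\cite{Lipkin}.

Experimentally, it is $K_1(1400)$ that decays mainly to $\Ks\pi$. This points
to set II, although derivative vertices also contribute to the widths. Because
the eLSM fits have $\sqrt2\phi_S>\phi_N$, set II needs $\beta\ne0$. Set I has
the usual ordering $r>1$, with $r$ larger than the value $1.08$ implied by the
global fit.

\section{Conclusions}

We have added pseudovector multiplets to the three-flavour eLSM, together with
the unique chirally invariant single-trace operator of dimension at most four
that mixes them with the (axial-)vector multiplets. For any number of
multiplets, a positive value of $m_\rho^2+m_\phi^2-2m_{\Ks}^2$ forces
$K_{1A}$--$K_{1B}$ mixing, and Eq.~(\ref{sharp}) gives the smallest possible
strength. This excludes the physical vector masses from the models of
Refs.~\cite{Source,Global}. At the smallest strength, the model implies
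$m_{a_1}=m_{b_1}$, $m_{f_{1S}}=m_{h_{1S}}$, maximal $K_1$ mixing and the mass
formula (\ref{closed}). The measured spectrum is close to this pattern, and
nine masses, including both $K_1$ resonances, are reproduced to $0.34\%$.

These results are exact for the Lagrangian (\ref{Lag}) at tree level and are
not statements about QCD itself. The measured $G_V$ corresponds to only 12 MeV
in $m_{\Ks}$. Loops, OZI-violating terms, further quark-mass insertions or
exotic multiplets could supply part of it.

Two shortcomings remain. As in Refs.~\cite{Source,Global}, the non-strange
isoscalars are degenerate with the isovectors, so $\omega(782)$, $f_1(1285)$
and $h_1(1170)$ are missed by about $1\%$, $4\%$ and $5\%$. The second vector
nonet lies at $1.86$--$2.18$ GeV in set I and near $2.3$ GeV in set II, above
the $\rho(1700)$ and $\Ks(1680)$ to which it is usually assigned. A global fit
of widths and decay constants with the mixing operator included is left for
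future work.

\end{document}
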